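\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{slod}{$\lambda$-lemma (S\l{}odkowski)}
\newtheorem*{exist}{Existence Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\hat{\mathbb C}}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}

\title{An elementary proof of the $\lambda$-lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce S\l{}odkowski's extension theorem for holomorphic motions from a
partial fraction identity, the contraction principle and Montel's theorem.
We start from Chirka's equation, but need neither Schauder's fixed point
theorem, nor weak derivatives, nor any regularity estimate.

\smallskip
Nous d\'eduisons le th\'eor\`eme de S\l{}odkowski d'une d\'ecomposition en
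\'el\'ements simples, du principe de contraction et du th\'eor\`eme de Montel.
\end{abstract}

\maketitle

\section{Introduction}

In a holomorphic motion, the points of a set $A\subset\Ch$ depend
holomorphically on a parameter $\lambda$ in the unit disk $\Delta$ and never
collide. Ma\~n\'e, Sad and Sullivan \cite{MSS} and Lyubich \cite{L} were led
to such motions by the stability problem for rational maps, and showed that
they extend to the closure of $A$. Sullivan and Thurston \cite{ST} and Bers
and Royden \cite{BR} extended them to the whole sphere, at the cost of
shrinking $\Delta$ by a universal factor. S\l{}odkowski \cite{S} showed that
no shrinking is necessary.

\begin{slod}
For every set $A\subset\Ch$, every holomorphic motion
$f:\Delta\times A\to\Ch$ is the restriction of a holomorphic motion
$\Delta\times\Ch\to\Ch$.
\end{slod}

The original proof fills tori with holomorphic disks. Astala and Martin
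\cite{AM} recast it in terms of one complex variable, and Bedford and Firsova
\cite{BF} derived its a priori estimate from pseudoconvexity. The simplest
proof known to us, and the closest to ours, is that of Chirka \cite{C}. It
builds on Chirka and Rosay \cite{CR} and is presented in detail in
\cite{GJW,H}. There the moving points are solutions of an equation
$\bar\partial g=\Phi(z,g)$, and the argument has two independent halves.
\begin{itemize}
\item \emph{Solutions exist.} This uses a modulus of continuity for the
Cauchy transform, the Arzel\`a--Ascoli theorem and Schauder's fixed point
theorem.
\item \emph{Solutions do not collide.} This uses an exponential integrating
factor, justified by weak derivatives, Weyl's lemma and Liouville's theorem.
\end{itemize}

Our observation is that the second half already contains the first. Applied
to approximate solutions, the integrating factor gives a uniform stability
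estimate, and existence then follows from the contraction principle.
Moreover, the integrating factor formula is a consequence of partial
fractions and Fubini's theorem. So none of the tools named in the two items
above is needed, and we work throughout with bounded functions and the
supremum norm. We also make no use of quasiconformal maps or of the extension
to the closure.

The equation, the reflection and cutoff that produce it, and the use of an
integrating factor are taken from \cite{C,CR}. The integrating factor goes
back to the similarity principle of Carleman, Bers and Vekua. The product
formula for Cauchy transforms is classical in rational approximation, the
continuation in Section~\ref{sec:proof} is the usual method of continuity
(compare \cite[Theorem 5.2]{GT} for linear operators), and passing to the
limit by normal families is standard. What we contribute is the way these
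devices are combined, which we have not seen in earlier proofs of the
$\lambda$-lemma.

Section~\ref{sec:background} collects the background.
Section~\ref{sec:finite} reduces the $\lambda$-lemma to finite sets, and
Section~\ref{sec:equation} reduces the finite case to an Existence Theorem
for Chirka's equation. The one estimate we need is proved in
Section~\ref{sec:estimate}, and the Existence Theorem is deduced from it in
Section~\ref{sec:proof}.

\section{Background}\label{sec:background}

\subsection{Holomorphic motions}

A map $f:\Delta\times A\to\Ch$ is a \emph{holomorphic motion} of $A$ if each
$f(\cdot,a)$ is holomorphic, each $f_\lambda:=f(\lambda,\cdot)$ is injective,
and $f_0$ is the identity. It is \emph{normalized} if $0,1,\infty$ belong to
$A$ and are fixed by every $f_\lambda$.

It is enough to extend normalized motions. If $A$ has at least three points,
let $M_\lambda$ be the M\"obius map that sends three chosen moving points to
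$0,1,\infty$. If $h$ extends the normalized motion
$M_\lambda\circ f_\lambda\circ M_0^{-1}$, then
$M_\lambda^{-1}\circ h_\lambda\circ M_0$ extends $f$.

Smaller sets are handled by M\"obius maps alone. The empty set is trivial.
Otherwise write one moving point as $p/q$, with $p,q$ holomorphic in $\Delta$
and without common zeros. If there is a second point, write it likewise as
$\tilde p/\tilde q$. If there is none, choose holomorphic $\tilde p,\tilde q$
with $p\tilde q-\tilde pq=1$. (For these standard facts see
\cite[Chapter 15]{R}.) In both cases
$M_\lambda(w)=(qw-p)/(\tilde qw-\tilde p)$ is a M\"obius map for every
$\lambda$, and $M_\lambda^{-1}\circ M_0$ extends $f$.

\subsection{Normal families}

Hurwitz's theorem says that a locally uniform limit of zero-free holomorphic
functions on $\Delta$ is zero-free or identically zero. Montel's theorem says
that the holomorphic maps $\Delta\to\C\setminus\{0,1\}$ form a normal family.
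Hence these maps, together with the constants $0,1,\infty$, form a compact
metrizable space $\N$ under locally uniform spherical convergence.

Let $\M$ be the set of normalized holomorphic motions of $\Ch$. We regard
$h\in\M$ as the point $(h(\cdot,a))_{a\in\Ch}$ of the product $\N^{\Ch}$.

\begin{lemma}\label{lem:compact}
The set $\M$ is compact.
\end{lemma}

\begin{proof}
By Tychonoff's theorem it suffices to show that $\M$ is closed. Let $h$ lie
in its closure. Then $h_0$ is the identity and $0,1,\infty$ stay fixed. For
$a\in\C$, the map $h(\cdot,a)\in\N$ is not the constant $\infty$, so it omits
$\infty$. For distinct $a,a'\in\C$, the function $h(\cdot,a)-h(\cdot,a')$ is
a locally uniform limit of zero-free functions and is nonzero at $0$. By
Hurwitz's theorem it is zero-free. Thus $h\in\M$.
\end{proof}

\subsection{Cauchy transform}

Let $\B$ be the Banach space of bounded Borel functions $\Delta\to\C$, with
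the supremum norm $\|\cdot\|$. For $\phi\in\B$ and $z\in\C$ put
\[
T\phi(z)=\frac1\pi\int_\Delta\frac{\phi(\zeta)}{z-\zeta}\,dm(\zeta),
\]
where $m$ is area measure. The integral of $1/|z-\zeta|$ over $\Delta$ is at
most its integral over the unit disk centered at $z$, which is $2\pi$. So
$T\phi$ is a Borel function on $\C$, and
\begin{equation}\label{eq:bound}
|T\phi(z)|\le 2\|\phi\|\qquad(z\in\C).
\end{equation}
Functions on $\C$ are restricted to $\Delta$ when they appear under $T$.

\begin{lemma}\label{lem:reflect}
Let $f$ be holomorphic near $\bar\Delta$, and let
$\phi(\zeta)=f'(\bar\zeta)$. Then $f(0)+T\phi(z)$ equals $f(\bar z)$ for
$|z|\le1$ and $f(1/z)$ for $|z|\ge1$.
\end{lemma}

\begin{proof}
By \eqref{eq:bound} and Taylor expansion, we may assume $f(\lambda)=\lambda^k$
with $k\ge1$. Expand $1/(z-\zeta)$ in a geometric series. The mean of
$\bar\zeta^{k-1}/(z-\zeta)$ on the circle $|\zeta|=\rho$ is then
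$\rho^{2k-2}z^{-k}$ if $\rho<|z|$, and $0$ if $\rho>|z|$. Integrating against
$2k\rho\,d\rho$ gives $T\phi(0)=0$ and $T\phi(z)=\min(1,|z|)^{2k}z^{-k}$ for
$z\ne0$.
\end{proof}

\section{Finite $\lambda$-lemma}\label{sec:finite}

\begin{theorem}[Finite $\lambda$-lemma]\label{th:finite}
Let $f_1,\dots,f_n$ be holomorphic functions near $\bar\Delta$ whose values
at each point of $\bar\Delta$ are distinct. Then there is a holomorphic
motion $h$ of $\Ch$ that fixes $\infty$ and satisfies
$h(\lambda,f_i(0))=f_i(\lambda)$ for all $i$ and all $\lambda\in\Delta$.
\end{theorem}

\begin{proof}[Reduction of the $\lambda$-lemma to the Finite $\lambda$-lemma]
Let $f$ be a normalized motion of $A$. Take $0<r<1$ and a finite set $E$ with
$\{0,1\}\subset E\subset A\setminus\{\infty\}$. Theorem~\ref{th:finite} gives
$h^{E,r}\in\M$ with
\[
h^{E,r}(\lambda,a)=f(r\lambda,a)\qquad(\lambda\in\Delta,\ a\in E).
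\]
As $E$ increases and $r\to1$, these motions form a net, which has a cluster
point $h\in\M$ by Lemma~\ref{lem:compact}. For each $\lambda\in\Delta$ and
$a\in A$, the values $h^{E,r}(\lambda,a)$ converge to $f(\lambda,a)$. Hence
$h$ extends $f$.
\end{proof}

\section{Chirka's equation and the Finite $\lambda$-lemma}
\label{sec:equation}

Equation \eqref{eq:main} below is the integral form of
$\bar\partial g=\Phi(z,g)$, $g(\infty)=a$, with $\Phi$ set to zero for
$z\notin\Delta$. We never use the differential form.

\begin{exist}
Let $\Phi:\Delta\times\C\to\C$ be bounded and continuous, and suppose that
$|\Phi(\zeta,w)-\Phi(\zeta,w')|\le L|w-w'|$ for all $\zeta,w,w'$. Then for
each $a\in\C$ the equation
\begin{equation}\label{eq:main}
\phi(\zeta)=\Phi\bigl(\zeta,\,a+T\phi(\zeta)\bigr)\qquad(\zeta\in\Delta)
\end{equation}
has exactly one solution $\phi_a\in\B$. The functions $g_a=a+T\phi_a$ satisfy
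$g_a(z)\ne g_{a'}(z)$ for all $z\in\C$ and $a\neq a'$.
\end{exist}

\begin{proof}[Reduction of the Finite $\lambda$-lemma to the Existence Theorem]
Choose $\delta>0$ with $|f_i-f_j|\ge\delta$ on $\bar\Delta$ for $i\neq j$,
and put
\[
\Phi(\zeta,w)=\sum_{i=1}^n f_i'(\bar\zeta)\,
\max\Bigl(0,\ 1-\frac{|w-f_i(\bar\zeta)|}{\delta}\Bigr).
\]
This function is bounded, continuous and uniformly Lipschitz in $w$, and
$\Phi(\zeta,f_i(\bar\zeta))=f_i'(\bar\zeta)$. By Lemma~\ref{lem:reflect}, the
function $f_i'(\bar\zeta)$ is the solution of \eqref{eq:main} for $a=f_i(0)$,
and the corresponding $g_a$ equals $f_i(1/z)$ for $|z|\geq1$.

Define $h(\lambda,\infty)=\infty$ and
\[
h(\lambda,a)=a+\frac\lambda\pi\int_\Delta
\frac{\phi_a(\zeta)}{1-\lambda\zeta}\,dm(\zeta)
\qquad(\lambda\in\Delta,\ a\in\C).
\]
Then $h$ is holomorphic in $\lambda$, and $h(0,a)=a$. For $\lambda\ne0$ we
have $h(\lambda,a)=g_a(1/\lambda)$. So every $h_\lambda$ is injective, and
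$h(\lambda,f_i(0))=f_i(\lambda)$.
\end{proof}

\section{The a priori estimate}\label{sec:estimate}

\begin{lemma}[Product rule]\label{lem:product}
Let $u=c+T\phi$ and $v=d+T\psi$, where $c,d\in\C$ and $\phi,\psi\in\B$. Then
$uv=cd+T(\phi v+u\psi)$.
\end{lemma}

\begin{proof}
By linearity we may take $c=d=0$. Multiply the identity
\[
\frac1{(z-\zeta)(z-\eta)}
=\frac1{(z-\zeta)(\zeta-\eta)}+\frac1{(z-\eta)(\eta-\zeta)}
\]
by $\phi(\zeta)\psi(\eta)/\pi^2$ and integrate over $\Delta\times\Delta$.
Each term is absolutely integrable, by two applications of the bound behind
\eqref{eq:bound}. Fubini's theorem gives
$T\phi\cdot T\psi=T(\phi\,T\psi)+T(\psi\,T\phi)$.
\end{proof}

\begin{lemma}[Integrating factor]\label{lem:factor}
Let $u=c+T\phi$, where $c\in\C$ and $\phi\in\B$. Suppose that $\psi\in\B$ and
$|\phi-\psi|\le L|u|$ on $\Delta$. Then there is $b\in\B$ with $\|b\|\le L$
such that
\[
u=e^{Tb}\bigl(c+T(e^{-Tb}\psi)\bigr)\quad\text{on }\C .
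\]
\end{lemma}

\begin{proof}
Let $b=(\phi-\psi)/u$ where $u\neq0$, and $b=0$ elsewhere in $\Delta$. Then
$\|b\|\le L$ and $\phi=bu+\psi$. The product rule and induction give
$(Tb)^k=T\bigl(kb\,(Tb)^{k-1}\bigr)$ for $k\geq1$. Multiply by $(-1)^k/k!$
and sum. The series converge uniformly by \eqref{eq:bound}, so
$e^{-Tb}=1-T(be^{-Tb})$. One more use of the product rule gives
\[
ue^{-Tb}=c+T\bigl((\phi-bu)e^{-Tb}\bigr)=c+T(e^{-Tb}\psi).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:estimate}
If $\phi,\psi\in\B$ and $|\phi-\psi|\le L|T\phi|$ on $\Delta$, then
$\|\phi\|\le C\|\psi\|$, where $C=1+2Le^{4L}$.
\end{corollary}

\begin{proof}
Take $c=0$ in Lemma~\ref{lem:factor}. Since $|e^{\pm Tb}|\le e^{2L}$, we get
$|T\phi|\le2e^{4L}\|\psi\|$. Now use $|\phi|\le|\psi|+L|T\phi|$.
\end{proof}

\section{Proof of the Existence Theorem}\label{sec:proof}

\subsection{Existence and uniqueness}

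Fix $a\in\C$. For $\phi\in\B$ and $0\le t\le1$ put
\[
K\phi=\Phi(\cdot,a+T\phi),\qquad S_t\phi=\phi-tK\phi .
\]
Equation \eqref{eq:main} reads $S_1\phi=0$, so it suffices to show that
$S_1:\B\to\B$ is bijective. For $\phi_1,\phi_2\in\B$ we have
\[
|K\phi_1-K\phi_2|\le L\,|T(\phi_1-\phi_2)|\quad\text{on }\Delta .
\]
Hence $K$ is $2L$-Lipschitz, and Corollary~\ref{cor:estimate} applies to
$\phi=\phi_1-\phi_2$ and $\psi=S_t\phi_1-S_t\phi_2$. It gives
\begin{equation}\label{eq:stable}
\|\phi_1-\phi_2\|\le C\,\|S_t\phi_1-S_t\phi_2\|\qquad(0\le t\le1).
\end{equation}
In particular, every $S_t$ is injective.

Choose an integer $N>2LC$, and suppose that $S_t$ is bijective for some
$t\le1-1/N$. Given $\psi\in\B$, the equation $S_{t+1/N}\,\phi=\psi$ is
equivalent to
\[
\phi=S_t^{-1}\bigl(\psi+\tfrac1N K\phi\bigr).
\]
By \eqref{eq:stable}, the right-hand side is a Lipschitz function of $\phi$
with constant $2LC/N<1$. By the contraction principle it has a fixed point in
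$\B$. Thus $S_{t+1/N}$ is bijective too. Since $S_0$ is the identity, $N$
such steps show that $S_1$ is bijective.

\subsection{Disjointness}

Let $a\neq a'$ and $u=g_a-g_{a'}=a-a'+T(\phi_a-\phi_{a'})$. By
\eqref{eq:main}, $|\phi_a-\phi_{a'}|\le L|u|$ on $\Delta$.
Lemma~\ref{lem:factor} with $\psi=0$ gives $u=(a-a')e^{Tb}$, which has no
zeros. This proves the Existence Theorem, and with it the $\lambda$-lemma.
\qed

\end{document}
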